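# Hardness of Euclid's Algorithm on Three Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether Euclid's algorithm can be parallelized is one of the oldest questions in parallel computation. The closest known $\mathbf P$-completeness result, for the iterated mod problem of Karloff and Ruzzo, needs an unbounded list of integers. We show that three integers suffice. Predicting the run of Euclid's algorithm on three integers is $\mathbf P$-complete, both when the smallest entry is always the divisor and when the entries take turns, as in the Jacobi–Perron algorithm. This settles the parallel complexity of both algorithms for every fixed number of inputs greater than two. It is also $\mathbf P$-hard to count their steps, to compute the Bézout coefficients they return, and to compute the Jacobi–Perron expansion of a pair of rationals. The case of two integers remains open.

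**Keywords:** Euclidean algorithm, Jacobi–Perron algorithm, circuit value problem, P-completeness

## 1 Introduction

Integers can be added, multiplied and divided in $\mathbf{NC}$, that is, in polylogarithmic time with polynomially many processors [4, 9]. No such algorithm is known for the greatest common divisor. Euclid's algorithm appears to be sequential, since each division uses the remainder of the previous one. That appearance can mislead: the whole run of the same algorithm on two polynomials can be computed quickly in parallel [18].

The standard way to prove that an algorithm is inherently sequential is to show that predicting its behavior is $\mathbf P$-complete. Then no $\mathbf{NC}$ algorithm reproduces its output unless $\mathbf P=\mathbf{NC}$. This has been done for depth-first search [14] and for Gaussian elimination with pivoting [17]. For Euclid's algorithm, the question is among the open problems listed by Greenlaw, Hoover and Ruzzo [8, Appendix B].

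In 1989, Karloff and Ruzzo [12] proved that evaluating $(\cdots((x \bmod b_1)\bmod b_2)\cdots)\bmod b_n$ is $\mathbf P$-complete. There, every divisor is a separate input, which a reduction can design for one gate of a circuit. A Euclidean algorithm on a fixed number of integers produces its own divisors, so each quotient affects all the divisors that follow. To our knowledge, no such algorithm was known to be $\mathbf P$-complete.

We study the classical extension of Euclid's algorithm in which one entry, the *pivot*, is used to reduce all the others. Under the *least-entry rule*, the pivot is the smallest nonzero entry. This is the textbook method for reducing the coefficients of a linear Diophantine equation [13, Section 4.5.2]. Under the *cyclic rule*, the entries take turns as the pivot. This is the Jacobi–Perron algorithm, which goes back to Jacobi [10]. On two integers, both are the ordinary Euclidean algorithm.

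### 1.1 Our contributions

For both rules, and for every fixed number $m\ge 3$ of input integers, we prove the following.

- Deciding which entry holds the gcd at the end of the run is $\mathbf P$-complete under logspace reductions.
- Computing the number of steps, or the sequence of quotients, is $\mathbf P$-hard. In particular, so is computing the Jacobi–Perron expansion of two rationals.
- Computing the Bézout coefficients returned by the extended algorithm is $\mathbf P$-hard.

Like the results of [14, 17], these concern what specific algorithms compute. They do not show that the gcd itself is $\mathbf P$-hard.

### 1.2 Our techniques

We first reduce circuit evaluation to a machine with one integer register, whose instructions apply a rational affine map and round down. We then make a Euclidean run carry this register.

Consider the cyclic rule on $(u,v,w)$, where $u=kv+y$ and $y$ is tiny compared with $v$. The register is the quotient $k$. The numbers $w$, $v$ and $y$ encode the remaining instructions and do not depend on the register. The first step subtracts a multiple $qu$ from $w$, with $q$ depending on $k$. The second step reduces modulo $v$. It erases $k$ from $u$, but leaves the term $-qy$ in the other entry.

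With suitable $w$, $v$ and $y$, the resulting triple has the same form, and its register is
$$k'=B-\lfloor A/k\rfloor$$
for prescribed integers $A$ and $B$. Near a large base point, $A/k$ is almost affine in $k$, so this executes one instruction. Since the other three numbers never depend on the register, the input can be built backward without running the machine.

The least-entry rule would pivot on $v$ too early and erase the register. We therefore hide $v$ as the difference of two entries, and spend two more steps to hide it again after each instruction.

**Organization.** Section 2 gives the definitions. Section 3 contains the reductions, and Section 4 derives the hardness results. Section 5 lists open cases.

### 1.3 Related work

**Parallel gcd algorithms.** Kannan, Miller and Rudolph [11] gave the first sublinear parallel algorithm for the gcd of two $n$-bit integers. Chor and Goldreich [5] achieved $O(n/\log n)$ time with $n^{1+\epsilon}$ processors. Shallcross, Pan and Lin-Kriz [16] showed that computing the Euclidean remainder sequence is $\mathbf{NC}$-equivalent to planar integer linear programming. For polynomials, fast parallel algorithms are known for the gcd [3] and for the full extended Euclidean scheme [18].

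**Lower bounds.** The integer gcd is not in $\mathbf{AC}^0[p]$ for any prime $p$ [1]. Ferman [7] recently ruled out constant-depth, polynomial-size piecewise arithmetic circuits for the full extended Euclidean scheme on polynomials. The closest work to ours is [12]. We share with it the standard device of storing gate values in the digits of one large integer.

**Multidimensional continued fractions.** Schweiger [15] surveys the Jacobi–Perron algorithm and its relatives, including the algorithms of Brun and Selmer. Work on these algorithms has concentrated on convergence, periodicity and average running time; see, for example, [2].

## 2 Preliminaries

Integers are written in binary. For $b>0$, the remainder $a\bmod b$ lies in $\{0,\dots,b-1\}$. Completeness is under logspace many-one reductions. A function is $\mathbf P$-*hard* if every problem in $\mathbf P$ can be decided in logspace with one call to it.

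**Euclid's algorithm on several integers.** A *step* applies to a tuple of nonnegative integers with at least two nonzero entries. It chooses a nonzero entry as the *pivot*, and replaces every other entry by its remainder modulo the pivot. Steps are repeated until only one nonzero entry remains. This entry, the *survivor*, equals the gcd of the inputs.

- The *least-entry rule* chooses the smallest nonzero entry, taking the leftmost in case of a tie.
- The *cyclic rule* starts with the first entry, and afterward chooses the next nonzero entry in cyclic order.

If we list three positive entries cyclically, starting from the next pivot, a step of the cyclic rule is
$$(u,v,w)\longmapsto (v\bmod u,\ w\bmod u,\ u).$$
The successive quotients form the *Jacobi–Perron expansion* of $(v/u,\,w/u)$.

> **Problem ($m$-Euclid).** Given $m$ positive integers, is the first entry the survivor?

There is one version of this problem for each rule. The *extended* algorithm also stores, for each entry, an integer vector expressing it as a combination of the inputs. It starts with the unit vectors and performs the same subtractions on them as on the entries. It returns the survivor's vector, the *Bézout coefficients*.

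**Arithmetic in logarithmic space.** Iterated sums and products of integers can be computed in logspace. So can the binary form of a nonnegative integer given by its residues modulo a list of distinct small primes whose product exceeds it [4, 9].

**Lemma 1.** *The product of a list of $3\times 3$ integer matrices can be computed in logspace.*

*Proof.* If the input has $S$ bits, the entries of the product have absolute value $2^{O(S)}$. Compute the product modulo each of the first $O(S)$ primes, storing one matrix of residues at a time. Then convert to binary, temporarily adding a large power of two to make the entries nonnegative. ∎

## 3 Reductions from circuit value to Euclid's algorithm

Our starting point is the following $\mathbf P$-complete problem [6, 8].

> **Problem (NAND circuit value).** A circuit has gates $0,\dots,N$ with values $b_0,\dots,b_N$. Here $b_0=1$, and each gate $i+1$ comes with indices $j,l\le i$ such that $b_{i+1}=1-b_jb_l$. Is $b_N=1$?

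### 3.1 Rounding chains

A *rounding chain* is a list of integer triples $(a_t,c_t,d_t)$, for $0\le t<T$, with $a_t,d_t\ge1$ and $c_t\ge0$. Its *values* are
$$n_0=1,\qquad n_{t+1}=\left\lfloor\frac{a_tn_t+c_t}{d_t}\right\rfloor .$$

> **Problem (Chain).** Given a rounding chain, is $n_T$ odd?

**Proposition 2.** *NAND circuit value reduces to Chain.*

*Proof.* Let $X_i=\sum_{p\le i}b_p4^{i-p}$, the number with base-4 digits $b_0,\dots,b_i$. Then $X_0=1$, and $X_N$ is odd exactly when $b_N=1$. It suffices to give two triples that take $X_i$ to $X_{i+1}$.

Suppose gate $i+1$ has inputs $j$ and $l$. Set
$$D=4^{i+1},\qquad E=4D+4^j+4^l,$$
and use the triples $(E,0,D)$ and $(4D,\,E+2D-1,\,E)$, in this order. They are computable in logspace.

Let $R=EX_i\bmod D$. In $4^jX_i$, the terms with $p<j$ are multiples of $D$. The term with $p=j$ equals $b_jD/4$, and the remaining terms sum to less than $D/12$. The same holds for $l$. With $s=b_j+b_l$, we get
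$$sD/4\le R<sD/4+D/6 .$$
Thus $R<D/2$ if and only if $s\le1$, that is, if and only if $b_{i+1}=1$.

The first triple takes $X_i$ to $(EX_i-R)/D$. The second takes this number to
$$4X_i+1+\left\lfloor\frac{2D-1-4R}{E}\right\rfloor .$$
The last numerator has absolute value less than $E$, and it is nonnegative exactly when $R<D/2$. So the result is $4X_i+b_{i+1}=X_{i+1}$. ∎

### 3.2 Reading the final parity

For the rest of the section, given a rounding chain, set
$$Z=2\prod_{t<T}(a_t+c_t+d_t),\qquad M=16Z^3 .$$
Both numbers are computable in logspace. We have $Z\ge2$ and $a_t+c_t+d_t\le Z$. Also $0\le n_t\le Z$, because $n_{t+1}+1\le(a_t+c_t)(n_t+1)$.

Both of our reductions define sequences $w_t,v_t,y_t$ backward from
$$(w_T,v_T,y_T)=(10M^2+8,\ 10,\ 5). \tag{1}$$
This choice turns the parity of the last value into one of two small triples.

**Lemma 3.** *Let $z$ be an integer with $|z|\le Z$, and let $u=(M+z)v_T+y_T$. Then $w_T>3u$ and $w_T\bmod u>10$. Moreover, $(w_T\bmod u)\bmod 10$ equals $8$ if $z$ is odd, and $3$ if $z$ is even.*

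*Proof.* Expanding gives
$$w_T=(M-z-1)u+r,\qquad\text{where}\quad r=5M+5(z+1)(2z+1)+8 .$$
Since $z$ is an integer, $0\le(z+1)(2z+1)\le6Z^2$. Hence $10<r<10(M-Z)<u$, so $r=w_T\bmod u$. The quotient $M-z-1$ is at least $3$. Finally, $M$ is even, so $r\equiv5(z+1)+8\pmod{10}$. ∎

Table 1 shows how the runs end. Under both rules, the first entry survives from $(8,5,10)$ and does not survive from $(3,5,10)$. The least-entry runs contain no ties, so for that rule the order of the last two entries is irrelevant.

| Rule | Run starting from $(x,y,v)$ | Survivor |
|---|---|---|
| cyclic | $(8,5,10)\to(8,5,2)\to(3,5,2)\to(1,1,2)\to(1,0,0)$ | $2x-y-v$ |
| cyclic | $(3,5,10)\to(3,2,1)\to(1,2,1)\to(0,0,1)$ | $v-3x$ |
| least-entry | $(8,5,10)\to(3,5,0)\to(3,2,0)\to(1,2,0)\to(1,0,0)$ | $2x-3y$ |
| least-entry | $(3,5,10)\to(3,2,1)\to(0,0,1)$ | $v-3x$ |

*Table 1: The final steps, with the entries kept in fixed positions. The last column is the combination found by the extended algorithm.*

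### 3.3 The cyclic rule

**Proposition 4.** *Chain reduces to 3-Euclid under the cyclic rule.*

*Proof.* Given a chain, we will describe three integers whose run spends two steps on each triple of the chain. Before fixing $Z$ and $M$, append copies of $(1,0,1)$ until $T+1$ is divisible by $3$.

Let $Q_T=M$. For $t<T$, let
$$Q_t=2d_tM,\qquad A_t=4a_td_tM^2+(2d_t-2c_t-1)M,\qquad B_t=Q_{t+1}+2a_tM .$$
Starting from (1), define
$$w_t=A_tw_{t+1}+B_tv_{t+1}+y_{t+1},\qquad v_t=w_{t+1},\qquad y_t=v_{t+1}. \tag{2}$$
None of these numbers involves the values of the chain. The values enter through
$$k_t=Q_t+n_t,\qquad u_t=k_tv_t+y_t\qquad(0\le t\le T).$$
The instance is $(u_0,v_0,w_0)$. It uses only the known value $n_0=1$. Since (2) is linear, Lemma 1 computes the instance in logspace.

We first check that dividing $A_t$ by $k_t$ executes one triple of the chain. For $t<T$, let
$$q_t=2a_tM-n_{t+1}=B_t-k_{t+1},\qquad r_t=A_t-q_tk_t .$$
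Clearly $q_t\ge1$. The number $s_t=a_tn_t+c_t-d_tn_{t+1}$ lies between $0$ and $d_t-1$, and expanding gives
$$r_t=(2d_t-1-2s_t)M+n_tn_{t+1}.$$
As $0\le n_tn_{t+1}\le Z^2<M$, it follows that
$$0<r_t<2d_tM\le k_t. \tag{3}$$
Substituting $A_t=q_tk_t+r_t$ and $B_t=q_t+k_{t+1}$ into (2) yields
$$w_t=q_tu_t+r_tv_t+u_{t+1}. \tag{4}$$

Next, we have $0<y_t<v_t<u_t<w_t$ for all $t$. For $t=T$, this follows from (1) and Lemma 3 with $z=n_T$. For smaller $t$, use backward induction: (2) gives $0<y_t<v_t$, the definition of $u_t$ gives $v_t<u_t$, and (4) gives $u_t<w_t$.

In particular, $u_{t+1}<w_{t+1}=v_t$. Together with (3), this gives
$$0<r_tv_t+u_{t+1}<k_tv_t<u_t .$$
So, listing the entries from the next pivot, two steps act as follows:
$$(u_t,v_t,w_t)\ \longmapsto\ (v_t,\ r_tv_t+u_{t+1},\ u_t)\ \longmapsto\ (u_{t+1},\,y_t,\,v_t)=(u_{t+1},v_{t+1},w_{t+1}).$$

After $2T$ steps, the run reaches $(u_T,v_T,w_T)$. By Lemma 3, two more steps lead to $(8,5,10)$ if $n_T$ is odd, and to $(3,5,10)$ otherwise. No entry has been zero so far, and $2T+2$ is divisible by $3$, so the next pivot is in the first position. By Table 1, the first entry survives if and only if $n_T$ is odd. ∎

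For a small example of one round, take $(w_{t+1},v_{t+1},y_{t+1})=(48,10,5)$, $A_t=17$ and $B_t=5$. The registers $k_t=5$ and $k_t=4$ give, respectively,
$$(250,48,871)\mapsto(48,121,250)\mapsto(25,10,48),$$
$$(202,48,871)\mapsto(48,63,202)\mapsto(15,10,48).$$
The new registers are $2=5-\lfloor17/5\rfloor$ and $1=5-\lfloor17/4\rfloor$. The other two entries are the same in both runs.

### 3.4 The least-entry rule

**Proposition 5.** *Chain reduces to 3-Euclid under the least-entry rule.*

*Proof.* This time the run spends four steps on each triple of the chain. These steps act on the register as a decreasing function, so we work with $z_t=(-1)^tn_t$. Let $e_t=-c_t$ for even $t$, and $e_t=c_t-d_t+1$ for odd $t$. Then $|z_t|,|e_t|\le Z$, and in both cases
$$z_{t+1}=\left\lceil\frac{e_t-a_tz_t}{d_t}\right\rceil. \tag{5}$$

Let $d_T=1$. For $t<T$, let
$$A_t=2a_td_t^2M^2+\bigl((2e_t-1)d_t+a_t\bigr)M+M/2,\qquad B_t=(d_{t+1}-a_t)M .$$
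The integer $B_t$ may be negative. Starting from (1), define, in this order,
$$
\begin{aligned}
y_t&=w_{t+1}+v_{t+1},\\
v_t&=(2d_t-1)y_t+w_{t+1},\\
w_t&=A_tv_t+w_{t+1}-B_tv_{t+1}-y_{t+1}.
\end{aligned}\tag{6}
$$
For $0\le t\le T$, let
$$k_t=d_tM+z_t,\qquad u_t=k_tv_t+y_t,\qquad x_t=w_t-u_t .$$
The instance is $(x_0,\ u_0,\ u_0+v_0)$. It uses only the known value $z_0=1$, so Lemma 1 computes it in logspace.

We now identify the quotients of the run. Fix $t<T$. We drop the index $t$ and write a prime for the index $t+1$. Let
$$q=2adM+2(e-az)-1,\qquad h=aM+z',\qquad j=2dh-q,\qquad r=A-qk-h .$$
Note that $k'=B+h$. We claim that
$$q\ge3,\qquad 1\le j\le2d-1,\qquad 1\le r\le k-1. \tag{7}$$
The first bound holds because $q\ge2M-2Z^2-2Z-1$. For the second, write $j=2\bigl(dz'-(e-az)\bigr)+1$. By (5), the number $dz'-(e-az)$ lies between $0$ and $d-1$. For the third, expanding gives
$$r=M/2-(2e-2az-1)z-z' .$$
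Thus $|r-M/2|\le2Z^3+2Z^2+2Z\le M/4$, while $k\ge M-Z>3M/4$. This proves (7).

By (6), we have $2dy=v+v'$, so $qy=h(v+v')-jy$. Therefore
$$qu+rv+jy=(qk+r+h)v+hv'=Av+hv' .$$
Adding $x'=w'-(B+h)v'-y'$ to both sides gives
$$w=qu+rv+jy+x'. \tag{8}$$

Next, at every index we have
$$0<y<v<u\qquad\text{and}\qquad 3u<w. \tag{9}$$
At index $T$, this follows from (1) and Lemma 3 with $z=z_T$. Suppose it holds at index $t+1$, so that $x'>0$. Then (6) gives $0<y<v$, the definition of $u$ gives $v<u$, and (7) and (8) give $3u<w$.

These bounds determine the order of all the numbers in a round:
$$0<u'<u'+v'<x'<w'<y<jy+x'<v<rv+jy+x'<u<u+v<x. \tag{10}$$
Indeed, (9) gives $x>2u>u+v$ at both indices. By (6) and (7), $jy+x'<(2d-1)y+w'=v$. Consequently $rv+jy+x'<(r+1)v\le kv<u$. The remaining inequalities follow from positivity, from $y=w'+v'$, and from $j,r\ge1$.

Suppose the entries are $(x,u,u+v)$. By (10), the next four steps are as follows.

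| Pivot | Entries after the step | Identities used |
|---|---|---|
| $u$ | $(rv+jy+x',\ u,\ v)$ | $x=w-u$ and (8) |
| $v$ | $(jy+x',\ y,\ v)$ | $u=kv+y$ |
| $y$ | $(x',\ y,\ w')$ | $v=(2d-1)y+w'$ |
| $x'$ | $(x',\ u'+v',\ u')$ | $y=x'+u'+v'$ and $w'=x'+u'$ |

No ties occur, so the same holds when the last two entries are exchanged. By induction, after $4T$ steps the first entry is $x_T$, and the other two are $u_T$ and $u_T+10$.

By Lemma 3, the next two pivots are $u_T$ and $10$. After those steps, the last two entries are $5$ and $10$ in some order. The first entry is $8$ if $n_T$ is odd, and $3$ otherwise. By Table 1, the first entry survives if and only if $n_T$ is odd. ∎

For a small example of one round, take $(w',v',y')=(108,10,5)$, $d=2$, $A=46$, $B=0$ and $k=6$. The four steps are
$$(18465,2890,3352)\to(1125,2890,462)\to(201,118,462)\to(83,118,108)\to(83,35,25),$$
and the new register is $k'=2$.

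## 4 Hardness results

### 4.1 P-completeness

**Theorem 6.** *For every fixed $m\ge3$, the problem $m$-Euclid is $\mathbf P$-complete, both under the least-entry rule and under the cyclic rule.*

*Proof.* After any step, its pivot is the unique largest entry. If another step follows, it reduces that entry modulo a smaller positive number, leaving less than half of it. No entry ever increases. So the total bit length drops in every step after the first, and the problem is in $\mathbf P$.

For $m=3$, hardness follows from Propositions 2, 4 and 5. For $m>3$, append $m-3$ copies of the first pivot to the instance. They become zero in the first step, and the run on the first three entries is unchanged. ∎

### 4.2 Step counts, expansions and Bézout coefficients

The same instances show that the usual outputs of the algorithm are hard to compute.

**Corollary 7.** *Fix $m\ge3$ and either rule. Given $m$ positive integers, it is $\mathbf P$-hard to compute each of the following:*

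1. *the number of steps in the run;*
2. *the sequence of quotients;*
3. *the Bézout coefficients returned by the extended algorithm.*

*In particular, the Jacobi–Perron expansion of a pair of rationals cannot be computed in $\mathbf{NC}$ unless $\mathbf P=\mathbf{NC}$.*

*Proof.* The padding in Theorem 6 does not change the number of steps, and the padded entries get coefficient zero. So assume $m=3$.

By Table 1, the cyclic run has $2T+6$ steps if $n_T$ is odd, and $2T+5$ steps otherwise. For the least-entry run, the counts are $4T+6$ and $4T+4$. This proves item 1. The sequence of quotients reveals the number of steps, which proves item 2.

For item 3, fix the instance and its run, and regard $w_T,v_T,y_T$ as indeterminates. Then (2) or (6) makes each $w_t,v_t,y_t,u_t$ an integer linear form in them. Let $f\in\mathbb Z^3$ list the coefficients of $w_T$ in the three inputs. By Lemma 1, we can compute $f$ in logspace, by starting the recurrence from $(1,0,0)$ instead of (1).

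Apply the subtractions of the run to these forms. The identities used in Propositions 4 and 5, including (4) and (8), hold as identities of linear forms. So when the run reaches Table 1, the entries $5$ and $10$ are the forms $y_T$ and $v_T$. The first entry is $w_T$ minus an integer combination of these two.

Let $\beta$ be the vector of Bézout coefficients. The coefficient of $w_T$ in the survivor is $\beta\cdot f$. By the last column of Table 1, it equals $2$ if $n_T$ is odd, and $-3$ otherwise. Hence $\beta$ decides Chain in logspace. ∎

## 5 Conclusion

We showed that Euclid's algorithm on three integers can evaluate arbitrary circuits, under either of two classical pivot rules. Its parallel complexity is thus determined for every fixed number of inputs except two.

The two-integer case remains open, and our construction does not reach it. We store the register in the quotient of two entries, and must copy it into a third entry before those two are divided. Brun's algorithm, which reduces only the largest entry modulo the second largest, is also not covered. Our rounds reduce two entries modulo the same pivot $v$, and Brun's rule does not perform that step.

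## References

[1] E. Allender, M. Saks, I. Shparlinski. A lower bound for primality. *J. Comput. Syst. Sci.* 62 (2001), 356–366.

[2] V. Berthé, L. Lhote, B. Vallée. The Brun gcd algorithm in high dimensions is almost always subtractive. *J. Symbolic Comput.* 85 (2018), 72–107.

[3] A. Borodin, J. von zur Gathen, J. Hopcroft. Fast parallel matrix and GCD computations. *Information and Control* 52 (1982), 241–256.

[4] A. Chiu, G. Davida, B. Litow. Division in logspace-uniform NC¹. *RAIRO Theor. Inform. Appl.* 35 (2001), 259–275.

[5] B. Chor, O. Goldreich. An improved parallel algorithm for integer GCD. *Algorithmica* 5 (1990), 1–10.

[6] R. E. Ladner. The circuit value problem is log space complete for P. *SIGACT News* 7(1) (1975), 18–20.

[7] A. Ferman. The complete extended Euclidean scheme is not in piecewise arithmetic AC⁰. arXiv:2608.01987, 2026.

[8] R. Greenlaw, H. J. Hoover, W. L. Ruzzo. *Limits to Parallel Computation: P-Completeness Theory.* Oxford University Press, 1995.

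[9] W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. Syst. Sci.* 65 (2002), 695–716.

[10] C. G. J. Jacobi. Allgemeine Theorie der kettenbruchähnlichen Algorithmen, in welchen jede Zahl aus drei vorhergehenden gebildet wird. *J. Reine Angew. Math.* 69 (1868), 29–64.

[11] R. Kannan, G. Miller, L. Rudolph. Sublinear parallel algorithm for computing the greatest common divisor of two integers. *SIAM J. Comput.* 16 (1987), 7–16.

[12] H. J. Karloff, W. L. Ruzzo. The iterated mod problem. *Information and Computation* 80 (1989), 193–204.

[13] D. E. Knuth. *The Art of Computer Programming, Vol. 2: Seminumerical Algorithms*, 3rd ed. Addison-Wesley, 1997.

[14] J. H. Reif. Depth-first search is inherently sequential. *Inform. Process. Lett.* 20 (1985), 229–234.

[15] F. Schweiger. *Multidimensional Continued Fractions.* Oxford University Press, 2000.

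[16] D. F. Shallcross, V. Y. Pan, Y. Lin-Kriz. Planar integer linear programming is NC equivalent to Euclidean GCD. *SIAM J. Comput.* 27 (1998), 960–971.

[17] S. A. Vavasis. Gaussian elimination with pivoting is P-complete. *SIAM J. Discrete Math.* 2 (1989), 413–423.

[18] J. von zur Gathen. Parallel algorithms for algebraic problems. *SIAM J. Comput.* 13 (1984), 802–824.
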